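\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\gp}[1]{\Gamma\mathrm{P}^{#1}}
\newcommand{\SP}[1]{\mathrm{SP}^{#1}}
\newcommand{\sn}{\mathfrak S_n}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Permutation Products and Fat Diagonals]{A Short Computation of the
Fundamental Group of Permutation Products and Fat Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallel and Taamallah expressed the fundamental group of a permutation product
$X^n/\Gamma$ in terms of $\pi_1(X)$, $H_1(X;\bbz)$ and the orbits of $\Gamma$.
We give a short proof of their formula. Once $X$ is replaced by a simplicial
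set with one vertex, the group can be read off from the edges and triangles of
the quotient. The same method shows that, for $d\leq n/2$ and any $\Gamma$, the
inclusion of the $d$-th fat diagonal in $X^n/\Gamma$ is an isomorphism on
fundamental groups. This contains their theorem on fat diagonals.
\end{abstract}

\maketitle

\section{Introduction}

This note gives short proofs of the two theorems on fundamental groups in the
paper \cite{kt} of Kallel and Taamallah.

A subgroup $\Gamma$ of the symmetric group $\sn$ acts on
$\Omega=\{1,\ldots,n\}$, and hence on the $n$-th power of a space $X$. The
orbit space $\gp{n}X=X^n/\Gamma$ is called a \textit{permutation product}. For
$\Gamma=\sn$ it is the symmetric product $\SP{n}X$. We always take $X$ to be
path-connected and homotopy equivalent to a CW complex, and we need no other
hypothesis on it. The main theorem of \cite{kt} (Theorems 1.1 and 5.1 there) is
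the following.

\begin{theorem}[Kallel--Taamallah]\label{main0}
Let $\Gamma\subset\sn$, and let $k_1,\ldots,k_r$ be the sizes of those orbits
of $\Gamma$ in $\Omega$ that have more than one element. Then
$$\pi_1(\gp{n}X)\cong\pi_1(X)^{\,n-\sum_i k_i}\times H_1(X;\bbz)^r .$$
\end{theorem}

Smith \cite{smith} showed that $\pi_1(\SP{2}X)$ is abelian, and the case of
symmetric products is found in Dold and Puppe \cite[12.15]{dp}. According to
\cite[\S5]{kt}, the transitive case is also mentioned there, without details.
The proof in \cite{kt} has four stages. Loops are lifted to $X^n$ by a
path-lifting theorem, and the lifts are made to commute as in Smith's argument.
Maps to Eilenberg--MacLane spaces then give a lower bound for $H_1$, and a
further argument deals with several orbits.

A quicker route is to quote a general theorem on orbit spaces, such as those of
Armstrong \cite{armstrong}, Brown and Higgins \cite{bh}, or Noohi \cite{noohi}.
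This is done for the symmetric square in \cite[Proposition 2.12]{bh}, and for
the \'etale fundamental group of symmetric products in \cite{biswas}. The
topological work then lies in the quoted theorem. In \cite{bh} it consists of
lifting paths by induction on the order of a stabilizer, and then cutting
homotopies into small squares whose sides are lifted separately.

For permutation products this work can be avoided. In \S\ref{models} we replace
$X$ by a simplicial set $K$ with one vertex. Then $K^n$ and $K^n/\Gamma$ also
have one vertex, so their fundamental groups are presented by their edges and
triangles. Comparing the two presentations proves Theorem \ref{main0} in
\S\ref{fundgroup}, for all $\Gamma$ at once. No path is lifted, no covering
space or subdivision is used, and homology enters only through
$H_1=\pi_1^{ab}$. The ingredients are classical. In particular, the use of
simplicial sets for permutation products goes back to Dold \cite{dold} and to
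\cite{dp}. Our point is that a one-vertex model makes the whole formula a matter
of inspection.

In \S\ref{fat} we apply the method to fat diagonals. Let $F_d(X,n)\subset X^n$
consist of the tuples having at least $d$ equal entries, and put
$B_d(X,n)=F_d(X,n)/\sn$.

\begin{theorem}\label{main1}
For $1\leq d\leq n/2$ and any $\Gamma\subset\sn$, the inclusion
$F_d(X,n)/\Gamma\hookrightarrow\gp{n}X$ induces an isomorphism on fundamental
groups.
\end{theorem}

For $\Gamma=\sn$ this gives $\pi_1(B_d(X,n))\cong H_1(X;\bbz)$, which is
\cite[Theorem 1.2]{kt}. It also strengthens \cite[Corollary 7.3]{kt}, where
$\pi_1(F_d(X,n)/\Gamma)$ is shown to be abelian for $d$-transitive $\Gamma$.

\section{One-Vertex Models}\label{models}

A simplicial set $L$ is \textit{reduced} if it has exactly one vertex. We write
$L_k$ for the set of its $k$-simplices, $\partial_i$ for the face maps, $|L|$
for the geometric realization, and $\pi_1(L)$ for the fundamental group of $|L|$
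at the vertex. Products and quotients of simplicial sets are formed degree by
degree. We use three standard facts.

\begin{itemize}
\item[(A)] The space $|L|$ is a CW complex with one cell for each nondegenerate
simplex, and simplicial subsets realize to subcomplexes. Realization is left
adjoint to the singular functor $\Sing$, so it commutes with quotients. If $X$
has the homotopy type of a CW complex, then $|\Sing X|\simeq X$. See
\cite{milnor} and \cite[Chapter III]{gz}.

\item[(B)] The projections define a continuous bijection $|L^n|\to|L|^n$ whose
inverse is continuous on compact sets. It is a homeomorphism if $L$ is
countable. See \cite[Theorem 2]{milnor} and \cite[III.3]{gz}.

\item[(C)] If $L$ is reduced, then, naturally in $L$,
$$\pi_1(L)=\big\langle\, e\in L_1\ \big|\
(\partial_2t)(\partial_0t)=\partial_1t\ \text{ for all } t\in L_2\,\big\rangle .$$
\end{itemize}

Fact (C) is the usual presentation by $1$-cells and $2$-cells
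\cite[Proposition 1.26]{hatcher}. The degenerate triangles only express that the
degenerate edge equals $1$.

\begin{lemma}\label{model}
There is a reduced simplicial set $K$ with $|K|\simeq X$, and for any
$\Gamma\subset\sn$ we have $\pi_1(\gp{n}X)\cong\pi_1(K^n/\Gamma)$.
\end{lemma}

\begin{proof}
Let $K$ be obtained from $\Sing X$ by collapsing a maximal tree in its
$1$-skeleton. Collapsing a contractible subcomplex is a homotopy equivalence
\cite[Proposition 0.17]{hatcher}, so $|K|\simeq X$ by (A). Maps and homotopies
can be applied coordinatewise, and they then descend to permutation products.
Hence $\gp{n}X\simeq|K|^n/\Gamma$.

By (A) and (B) there is a continuous bijection
$$\varphi:|K^n/\Gamma|=|K^n|/\Gamma\longrightarrow|K|^n/\Gamma .$$
If $K$ is countable, it is a homeomorphism. In general, let $C$ be a compact
subset of the target, which is Hausdorff. The preimage of $C$ in $|K|^n$ is
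compact because $\Gamma$ is finite, and so is its preimage in $|K^n|$ by (B).
Thus $\varphi^{-1}(C)$ is compact, and $\varphi^{-1}$ is continuous on $C$. So
$\varphi$ is bijective on paths and on homotopies of paths, and is an
isomorphism on $\pi_1$.
\end{proof}

\section{Permutation Products and Their Fundamental Groups}\label{fundgroup}

When $\Gamma$ acts on a group $P$ by automorphisms, we write $P_\Gamma$ for the
quotient of $P$ by the relations $p=\gamma p$, for $p\in P$ and
$\gamma\in\Gamma$. It is enough to impose these relations on a set of generators
of $P$.

The next lemma is the one-vertex simplicial form of \cite[Corollary 2.14]{bh}.
It also reflects the fact that the fundamental groupoid of simplicial sets is a
left adjoint \cite[Chapter II]{gz}. We prove it directly.

\begin{lemma}\label{quotient}
If $\Gamma$ acts on a reduced simplicial set $L$, then the projection induces an
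isomorphism $\pi_1(L)_\Gamma\cong\pi_1(L/\Gamma)$.
\end{lemma}

\begin{proof}
The quotient $L/\Gamma$ is reduced, with edges $L_1/\Gamma$ and triangles
$L_2/\Gamma$. Its presentation (C) is therefore that of $L$, with each generator
$e$ identified with its translates $\gamma e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Take $K$ as in Lemma \ref{model} and put $G=\pi_1(K)\cong\pi_1(X)$. The power
$K^n$ is reduced. By (B) its fundamental group is $G^n$, on which $\Gamma$ acts
by permuting the factors. Lemmas \ref{model} and \ref{quotient} give
$$\pi_1(\gp{n}X)\cong(G^n)_\Gamma .$$

Now $G^n$ is the free product of copies $G_1,\ldots,G_n$ of $G$, subject to the
relations $[G_i,G_j]=1$ for $i\neq j$. Passing to $(G^n)_\Gamma$ identifies
$G_i$ with $G_{\gamma(i)}$ by the identity map of $G$. This leaves one copy
$G_O$ of $G$ for each orbit $O\subset\Omega$, and the relations become
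$$[G_O,G_{O'}]=1\qquad\text{whenever there exist } i\in O,\ j\in O'
\text{ with } i\neq j .$$
So the copies belonging to different orbits commute, and $G_O$ is made abelian
precisely when $O$ has more than one element. The resulting group is the direct
product of one factor $G$ for each of the $n-\sum_ik_i$ one-point orbits and one
factor $G^{ab}\cong H_1(X;\bbz)$ for each of the $r$ other orbits.
\end{proof}

\begin{example}
For $\Gamma\subset\mathfrak S_4$ generated by $(12)$, the factors $G_1$ and
$G_2$ merge into a copy of $G$ that commutes with itself, and we get
$G^{ab}\times G^2$. This is the algebraic form of Smith's argument. For $\Gamma$
generated by $(13)(24)$ the merging happens twice, and we get
$G^{ab}\times G^{ab}$.
\end{example}

\begin{remark}
The single vertex matters in Lemma \ref{quotient}. Let $L$ be a circle made of
two edges from a vertex $v$ to a vertex $w$, and let $\Gamma=\bbz_2$ exchange
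the edges. Then $\pi_1(L,v)_\Gamma\cong\bbz_2$, although $L/\Gamma$ is an
interval. What is special about permutation products is that the tree can be
collapsed in $X$, before there is any action to respect.
\end{remark}

\section{The Fundamental Group of Fat Diagonals}\label{fat}

We keep $K$ and $G$ as above and prove Theorem \ref{main1}. Since
$F_1(X,n)=X^n$, we may assume $d\geq2$, so that
\begin{equation}\label{range}
2\leq d\leq n-d .
\end{equation}
For $I\subset\Omega$ with $d$ elements, let $\Delta_I\cong K^{n-d+1}$ be the
simplicial subset of $K^n$ on which the entries indexed by $I$ agree. The union
$F=\bigcup_I\Delta_I$ is reduced and $\sn$-invariant.

\begin{lemma}\label{fatlemma}
The inclusion $\iota:F\hookrightarrow K^n$ induces an isomorphism
$\pi_1(F)\cong G^n$.
\end{lemma}

\begin{proof}
For $J\subset\Omega$, let $K^J\subset K^n$ consist of the tuples whose entries
outside $J$ are at the basepoint. If $|J|\leq n-d$, at least $d$ entries are at
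the basepoint, so $K^J\subset F$.

The inclusions $K^{\{i\}}\subset F$ give homomorphisms $u_i:G\to\pi_1(F)$. For
$i\neq j$ their images commute, because $K^{\{i,j\}}\subset F$ by \eqref{range}.
They therefore combine to a homomorphism $u:G^n\to\pi_1(F)$, and $\iota_*u$ is
the identity. It remains to show that $u$ is onto.

The group $\pi_1(K^J)=G^J$ is generated by its factors. So when $|J|\leq n-d$,
the class of every loop in $K^J$ lies in the image of $u$. By (C), $\pi_1(F)$ is
generated by edges, and each edge lies in some $\Delta_I$. Now $\Delta_I$ is the
product of the diagonal of $K^I$ with $K^{\Omega\setminus I}$. Hence a loop in
$\Delta_I$ is homotopic there to a loop in $K^I$ followed by a loop in
$K^{\Omega\setminus I}$. By \eqref{range}, both $I$ and $\Omega\setminus I$ have
at most $n-d$ elements, so both classes lie in the image of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
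The isomorphism $\iota_*$ is $\Gamma$-equivariant. By Lemma \ref{quotient},
applied to $F$ and to $K^n$, the map $\pi_1(F/\Gamma)\to\pi_1(K^n/\Gamma)$ is an
isomorphism.

To return to $X$, note that coordinatewise maps and homotopies preserve $F_d$,
so $F_d(X,n)/\Gamma\simeq F_d(|K|,n)/\Gamma$. By (B), applied to the powers
$n-d+1$ and $n$, the bijection $|K^n|\to|K|^n$ carries each $|\Delta_I|$ onto
the set of tuples whose entries indexed by $I$ agree. It therefore carries the
subcomplex $|F|$ onto $F_d(|K|,n)$. The map $\varphi$ of Lemma \ref{model} thus
restricts to a continuous bijection $|F/\Gamma|\to F_d(|K|,n)/\Gamma$ whose
inverse is continuous on compact sets, and this is again an isomorphism on
$\pi_1$. All these maps commute with the inclusions, which proves the theorem.
\end{proof}

Theorems \ref{main0} and \ref{main1} together determine
$\pi_1(F_d(X,n)/\Gamma)$ for every $\Gamma$ when $d\leq n/2$. In the case of a
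single orbit they give the following.

\begin{corollary}
If $\Gamma\subset\sn$ is transitive and $1\leq d\leq n/2$, then
$\pi_1(F_d(X,n)/\Gamma)\cong H_1(X;\bbz)$. In particular
$\pi_1(B_d(X,n))\cong H_1(X;\bbz)$.
\end{corollary}

\begin{remark}
The bound on $d$ cannot be dropped. The map $(x,y)\mapsto[x,x,y]$ identifies
$B_2(S^1,3)$ with a torus, whereas $\pi_1(\SP{3}S^1)\cong\bbz$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{armstrong} M.~A. Armstrong, \textit{The fundamental group of the orbit
space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64}
(1968), 299--301.

\bibitem{biswas} I.~Biswas and A.~Hogadi, \textit{On the fundamental group of a
variety with quotient singularities}, arXiv:1311.6086.

\bibitem{bh} R.~Brown and P.~J. Higgins, \textit{The fundamental groupoid of the
quotient of a Hausdorff space by a discontinuous action of a discrete group is
the orbit groupoid of the induced action}, arXiv:math/0212271.

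\bibitem{dold} A.~Dold, \textit{Homology of symmetric products and other
functors of complexes}, Ann. of Math. \textbf{68} (1958), 54--80.

\bibitem{dp} A.~Dold and D.~Puppe, \textit{Homologie nicht-additiver Funktoren.
Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem{gz} P.~Gabriel and M.~Zisman, \textit{Calculus of Fractions and
Homotopy Theory}, Springer, 1967.

\bibitem{hatcher} A.~Hatcher, \textit{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem{kt} S.~Kallel and W.~Taamallah, \textit{The geometry and fundamental
group of permutation products and fat diagonals}, Canad. J. Math. \textbf{65}
(2013), 575--599; arXiv:1010.1507.

\bibitem{milnor} J.~Milnor, \textit{The geometric realization of a
semi-simplicial complex}, Ann. of Math. \textbf{65} (1957), 357--362.

\bibitem{noohi} B.~Noohi, \textit{Fundamental groups of topological stacks with
slice property}, arXiv:0710.2615.

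\bibitem{smith} P.~A. Smith, \textit{Manifolds with abelian fundamental groups},
Ann. of Math. \textbf{37} (1936), 526--533.

\end{thebibliography}

\end{document}
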